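\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ex}{ex}

\title{One-Dimensional Sheaves on Surfaces over Finite Fields and Mean Values of Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

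\begin{document}

\begin{abstract}
We calculate the asymptotic number of stable one-dimensional sheaves on a smooth projective surface $S$ over a fixed finite field $\F_q$, as the determinant tends to infinity in an ample direction. We show that on every surface the number of sheaves with reduced support, divided by $q$ to the expected dimension, converges exponentially fast to $\zeta_S^*(2)\zeta_S(3)\zeta_S(4)\cdots$. This is also the limit for the Hilbert schemes of points of $S$. The same formula holds for the full moduli space under a numerical condition, which is satisfied whenever $-K_S$ is nef and which cannot be omitted. As an application, we determine all complex moments of the class numbers of smooth hypersurface sections of $S$. In particular, the mean class number of smooth plane curves of genus $g$ is asymptotic to $q^g(q^2+1)/(q^2-q)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
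\tableofcontents

\section{Introduction}

Given a smooth projective surface $S$, an ample class $H$, a line bundle $L$ and an integer $n$, there is a moduli space of $H$-stable one-dimensional sheaves on $S$ with determinant $L$ and Euler characteristic $n$. It maps to the linear system $|L|$, and the fibre over an integral curve is a compactified Jacobian. In this paper we count its points over a fixed finite field as $L$ grows. There are two motivations, one from the topology of moduli spaces and one from number theory.

\subsection{Stable cohomology of moduli spaces of sheaves}

G\"ottsche's formula \cite{Got} shows that each Betti number of the Hilbert scheme of points $S^{[\ell]}$ is constant for large $\ell$. Coskun and Woolf \cite{CW} conjectured that moduli spaces of sheaves of any positive rank have the same stable Betti numbers. The corresponding statement in rank zero was proved for $\mathbb{P}^2$ by Yuan \cite{Yu1} and for del Pezzo surfaces by Pi, Shen, Si and Zhang \cite{PSSZ}. See \cite{SZ} for the question on other surfaces, and \cite{WY} for recent work on $\mathbb{P}^2$. These results fit with the independence of the cohomology from $n$, which is known for toric del Pezzo surfaces \cite{MS} and for symplectic surfaces \cite{DHKSV}, among others.

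Over $\F_q$, the analogous question is whether the number of points, divided by $q^{\dim}$, has the same limit as for $S^{[\ell]}$. For a K3 surface and smooth projective moduli spaces, this follows from a theorem of Frei \cite{Fr}. In general it is not a formal consequence of stabilization of cohomology. When $q$ is fixed, the cohomology outside the stable range is too large to be discarded by its weights alone.

\subsection{Mean values of class numbers}

The number of line bundles of given degree on a smooth curve over $\F_q$ is the class number of its function field. So counting sheaves includes finding the mean class number in a linear system. For binary quadratic forms, the problem of the mean class number goes back to Gauss, see Siegel \cite{Sie}. For hyperelliptic curves it was solved by Hoffstein and Rosen \cite{HR}.

Hyperelliptic curves have boundedly many points over any given field. A plane curve of degree $m$ can have about $mq^e$ points over $\F_{q^e}$. The sieve of Poonen \cite{Po} gives the limiting distribution of the number of points of bounded degree, as worked out for plane curves in \cite{BDFL}. It does not give the mean class number, since a set of curves of density zero with very many points could dominate the sum. We are not aware of a previous determination of this mean for smooth plane curves over a fixed field.

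\section{Results}

Let $S$ be a smooth projective geometrically connected surface over $\F_q$ with canonical class $K$. Let $Z_S(u)$ be its zeta function and $\zeta_S(s)=Z_S(q^{-s})$. We set
\[
\zeta^*_S(2):=\lim_{u\to q^{-2}}(1-q^2u)Z_S(u),\qquad \tau(S):=\zeta^*_S(2)\prod_{k\geq 3}\zeta_S(k).
\]
Fix an ample line bundle $H$ and any line bundle $L_0$, and put $L_m=L_0+mH$. A one-dimensional sheaf $F$ has an effective divisor $\Div F$, whose multiplicities are the lengths of $F$ at the generic points of its support. Its determinant is $\OO(\Div F)$, and its slope is $\chi(F)/(H\cdot\Div F)$.

\begin{defn}
Let $M(L,n)$ be the set of isomorphism classes of geometrically stable pure one-dimensional sheaves $F$ on $S$ with $\det F\simeq L$ and $\chi(F)=n$. Let $M^{\mathrm{red}}(L,n)$ be the subset where $\Div F$ is reduced.
\end{defn}

Since $\mathrm{Br}(\F_q)=0$, these are the sets of $\F_q$-points of the corresponding moduli spaces.

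\subsection{Sheaves with reduced support}

Our first result has no hypothesis on $S$ or on $q$.

\begin{mainthm}[Section \ref{sec:proofs}]\label{thmA}
There is $\epsilon>0$ such that, as $m\to\infty$ and uniformly in $n$,
\[
\#M^{\mathrm{red}}(L_m,n)=q^{L_m^2+\chi(\OO_S)}\left(\tau(S)+O(q^{-\epsilon m})\right).
\]
\end{mainthm}

The constant $\tau(S)$ equals $\lim_\ell \#S^{[\ell]}(\F_q)/q^{2\ell}$, see \eqref{hilblimit}.

\subsection{The full moduli space}

To include non-reduced supports, we consider the condition
\begin{equation}\label{star}\tag{$*$}
(K\cdot D)\,H^2<(H\cdot D)^2\quad\text{for every integral curve } D\subset S.
\end{equation}
It holds for every $H$ when $-K$ is nef. This covers del Pezzo, K3, abelian, Enriques and bielliptic surfaces.

\begin{mainthm}[Section \ref{sec:proofs}]\label{thmB}
Assume \eqref{star}. Then there is $\epsilon>0$ such that, as $m\to\infty$ and uniformly in $n$,
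\[
\#M(L_m,n)=q^{L_m^2+\chi(\OO_S)}\left(\tau(S)+O(q^{-\epsilon m})\right).
\]
The same holds for the sum of $(q-1)/\#\Aut F$ over all semistable sheaves with these invariants.
\end{mainthm}

For example, on $\mathbb{P}^2$ the ratio $\#M(\OO(m),n)/q^{m^2+1}$ tends to $(1-q^{-1})\prod_{k\geq1}(1-q^{-k})^{-3}$ for every prime power $q$. The coefficients $1,2,6,13,29,\dots$ of this series in $q^{-1}$ are the stable even Betti numbers.

Some hypothesis is needed. Proposition \ref{sharp} shows that the formula fails as soon as \eqref{star} fails for a smooth curve in $|H|$. Thus for a surface in $\mathbb{P}^3$ with a smooth plane section and $L_m=\OO(m)$, the formula of Theorem \ref{thmB} holds if and only if the degree of the surface is at most $4$. We do not claim that \eqref{star} is necessary on every surface.

\subsection{Moments of class numbers}

Let $h(C)$ be the class number of a smooth curve $C$. Let $s_e$ and $\nu_e$ be the numbers of closed points of degree $e$ on $S$ and on $\mathbb{A}^1$.

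\begin{mainthm}[Section \ref{sec:class}]\label{thmC}
Assume that $H$ is very ample, and let $g_m$ be the genus of the curves in $|mH|$. For every $k\in\mathbb{C}$, the average of $(h(C)/q^{g_m})^k$ over the smooth curves $C\in|mH|$ defined over $\F_q$ tends to
\[
(1-q^{-1})^k\prod_{e\geq1}\left[(1-q^{-e})^{k\nu_e}\left(\frac{q^{2e}+(q^e+1)(1-q^{-e})^{-k}}{q^{2e}+q^e+1}\right)^{s_e}\right].
\]
For $k=1$ the limit is $(1-q^{-1})\,\zeta_S^*(2)\zeta_S(3)/\zeta_S(4)$.
\end{mainthm}

For $S=\mathbb{P}^2$ the last number is $(q^2+1)/(q^2-q)$. The limits are the moments of a random Euler product, as in the classical theory of $L(1,\chi_d)$, see \cite{GS}.

\subsubsection*{Proof Strategy for Theorems A, B, C}

We compare sheaves with relative Hilbert schemes of points, as is done for Betti numbers in \cite{Yu1,PSSZ}. For a curve $C$, let $\alpha_\ell(C)$ be the number of subschemes of length $\ell$, divided by $q^\ell$. For $\ell\leq m/2$ the average of $\alpha_\ell$ is computed by G\"ottsche's formula. For $\ell$ twice the genus, $\alpha_\ell$ counts sheaves on $C$. So we have to show that the average hardly changes as points are added between these two ranges.

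This follows from an exponential moment bound for the numbers of points on $C$ (Section \ref{sec:points}). Independence of point conditions excludes large deviations up to a probability $\exp(-cm)$. Clifford's theorem then shows that, outside a much smaller set of curves, the class number exceeds its usual size by a factor of at most $\exp(O(m/\log m))$. These two estimates just meet. Singularities are handled by averaging over punctual Hilbert schemes (Section \ref{sec:integral}).

For the remaining curves we bound the mass of sheaves on an arbitrary effective divisor (Section \ref{sec:mass}). We adapt the usual inductive proof of Siegel's formula for bundles on a curve, in which one divides by a section. The extensions are counted on the scheme-theoretic support, which is Gorenstein, so that no $\Ext^2$ appears.

\subsection{Notations}

\begin{itemize}
\item Replacing $H$ by a multiple and treating the residue classes of $m$ separately, we assume that $H$ is very ample. This changes neither stability nor \eqref{star}.
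\item We write $\deg D=H\cdot D$, $F(a)=F\otimes\OO(aH)$ and $d=\deg L_m=mH^2+O(1)$.
\item Divisors, sheaves and subschemes are defined over $\F_q$ unless we say otherwise. The length of a finite scheme $Z$ is $\dim_{\F_q}\OO_Z$. For a closed point $x$, we put $q_x=q^{\deg x}$.
\item The \emph{mass} of a class of objects is the sum of $1/\#\Aut$ over its isomorphism classes.
\item Implied constants and positive constants $c,c_1,\dots$ depend only on $S,H,L_0$ and on indicated parameters. The value of $c$ may change between occurrences, and $m$ is always sufficiently large.
\end{itemize}

\section{Curves on a Surface}

\subsection{Number of curves of given degree}

Fix a norm on the space of real numerical divisor classes of $S_{\overline{\F}_q}$. By Kleiman's criterion, an effective divisor $D$ has norm $O(\deg D)$. In particular,
\begin{equation}\label{numerical}
K\cdot D=O(\deg D),\qquad D^2=O((\deg D)^2),\qquad \chi(\OO_D)=O((\deg D)^2).
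\end{equation}

\begin{lemma}\label{countcurves}
The number of effective divisors of degree $a\geq1$ is at most $q^{a^2/(2H^2)+O(a)}$. The number of those which are integral but not geometrically integral is at most $q^{a^2/(4H^2)+O(a)}$.
\end{lemma}

\begin{proof}
Let $A$ be a line bundle of degree $a$ on $S_{\overline{\F}_q}$. Restricting $A,A(-1),A(-2),\dots$ to a smooth hyperplane section gives
\[
h^0(A)\leq\sum_{0\leq j\leq a/H^2}(a-jH^2+1)\leq \frac{a^2}{2H^2}+O(a).
\]
The number of effective numerical classes of degree $a$ is bounded by a polynomial in $a$. Over $\F_{q^r}$, each contains at most $\#\Pic^\tau_S(\F_{q^r})=q^{O(r)}$ line bundles. So there are at most $q^{r(a^2/(2H^2)+O(a))}$ effective divisors of degree $a$ over $\F_{q^r}$, and $r=1$ is the first claim. An integral curve with $r\geq2$ geometric components is determined by one of them, which has degree $a/r$ and is defined over $\F_{q^r}$. Summing over $r$ gives the second claim.
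\end{proof}

\subsection{Random curves}

\begin{defn}
A line bundle is \emph{admissible} if it has the form $A=L_m-D$, where $D\geq0$ and $\deg D\leq m^{2/3}$.
\end{defn}

By Fujita's vanishing theorem \cite{Fu}, which holds in every characteristic, and Castelnuovo--Mumford regularity, there is $m_0$ such that $N+m_0H$ is globally generated and has no higher cohomology for every nef $N$. For admissible $A$, the class $A-(\lceil m/2\rceil+m_0)H$ is nef. Hence $A$ has no higher cohomology, and it is the tensor product of $\OO(\lceil m/2\rceil H)$ with a globally generated line bundle. Therefore
\begin{equation}\label{separate}
H^0(A)\to H^0(A|_Z)\ \text{ is surjective for every $Z$ of length at most } m/2.
\end{equation}
We denote by $g$ the arithmetic genus of the curves in $|A|$. Riemann--Roch and \eqref{numerical} give
\begin{equation}\label{RR}
g\asymp m^2,\qquad h^0(A)=g+O(m),\qquad h^0(A)=h^0(L_m)-m\deg D+O((\deg D)^2).
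\end{equation}

We choose $f\in H^0(A)$ uniformly at random and let $C$ be its zero scheme, so $C=S$ if $f=0$. We write $\PP$, $\EE$ and $\|\cdot\|_k$ for probability, expectation and the $L^k$ norm. Let $\II$ be the event that $C$ is a geometrically integral curve. All estimates below are uniform in the admissible bundle $A$.

\begin{prop}\label{clifford}
Let $Z\subset S$ have length $\ell\leq 2g$. Then
\[
\PP(\II,\ Z\subset C)\leq q^{-\ell/2+O(m)}\qquad\text{and}\qquad \PP(\II,\ Z\subset C)\leq q^{-\eta\ell},
\]
where $\eta>0$ is a constant.
\end{prop}

\begin{proof}
We may assume that $Z$ lies on a geometrically integral $C_0\in|A|$. The sheaf $G=I_{Z/C_0}\otimes A$ is torsion free of rank one on $C_0$, with $\chi(G)=g-\ell+O(m)$. We claim that $h^0(G)\leq g-\ell/2+O(m)$. This is clear if $h^0(G)=0$ or $h^1(G)=0$. Otherwise we use Clifford's argument. The pairing
\[
H^0(G)\times\Hom(G,\omega_{C_0})\to H^0(\omega_{C_0})
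\]
has no zero divisors over $\overline{\F}_q$, so $h^0(G)+h^1(G)\leq g+1$, and the claim follows.

Since $h^0(I_Z\otimes A)\leq 1+h^0(G)$, the first inequality follows from \eqref{RR}. Applying \eqref{separate} to a subscheme of $Z_{\overline{\F}_q}$ gives $\PP(Z\subset C)\leq q^{-\min(\ell,\lfloor m/2\rfloor)}$. For a large constant $c$, we use this bound when $\ell\leq cm$ and the first one when $\ell>cm$. This gives the second inequality.
\end{proof}

\subsection{Curves which are not geometrically integral}

\begin{defn}\label{defnear}
A curve $C\in|L_m|$ is \emph{nearly integral} if $C=C'+D$, where $C'$ is geometrically integral and $D$ is effective with $0<\deg D\leq m^{2/3}$. It is \emph{degenerate} if it is neither geometrically integral nor nearly integral.
\end{defn}

\begin{defn}
The \emph{excess} of an effective divisor $C=\sum k_iD_i$, with the $D_i$ distinct and integral, is
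\[
\ex(C):=\sum_i\binom{k_i}{2}\max(K\cdot D_i,0).
\]
\end{defn}

Thus $\ex(C)=O((\deg C)^2)$, and $\ex(C)=0$ if $C$ is reduced.

\begin{prop}\label{badcurves}
\begin{enumerate}
\item For every constant $b$,
\[
\sum_{0<\deg D\leq m^{2/3}}q^{h^0(L_m-D)+bm^{2/3}\deg D}=O_b\left(q^{h^0(L_m)-m/2}\right),
\]
where the sum is over effective divisors.
\item There are at most $q^{h^0(L_m)-m^{5/3}/3}$ degenerate curves. If \eqref{star} holds, this number also bounds the sum of $q^{\ex(C)}$ over the degenerate curves.
\end{enumerate}
In particular, $\PP(\II)=1-O(q^{-m/2})$ for $A=L_m$.
\end{prop}

\begin{proof}
By Lemma \ref{countcurves} and \eqref{RR}, the divisors of degree $\delta$ contribute at most $q^{h^0(L_m)-m\delta+O_b(m^{2/3}\delta)}$ to the sum in (1). Summing over $\delta\geq1$ proves (1).

For (2), assume \eqref{star} first. The ratio $(K\cdot D)H^2/(\deg D)^2$ is $O(1/\deg D)$, and it takes finitely many values on curves of bounded degree. So on integral curves it is bounded above by some $\kappa\in[0,1)$.

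Write $C=\sum k_iD_i$ and $a_i=k_i\deg D_i$, so that $\sum a_i=d$. The \emph{type} of $C$ records, for each $i$, the numbers $k_i$ and $a_i$ and whether $D_i$ is geometrically integral. There are $q^{O(m\log m)}$ types. By Lemma \ref{countcurves}, the sum of $q^{\ex(C)}$ over the curves of one type is at most
\[
q^{\sum_i\theta_ia_i^2/(2H^2)+O(m)},\qquad
\theta_i=\begin{cases}1&\text{if } k_i=1 \text{ and $D_i$ is geometrically integral,}\\ 1/2&\text{if } k_i=1\text{ and $D_i$ is not,}\\ (1+\kappa k_i(k_i-1))/k_i^2&\text{if }k_i\geq2.\end{cases}
\]
In the last case $\theta_i\leq\kappa+(1-\kappa)/4<1$. In the first case $a_i<d-m^{2/3}$, as $C$ is degenerate. So $d-\theta_ia_i\geq m^{2/3}$ for every $i$, and
\[
d^2-\sum_i\theta_ia_i^2=\sum_ia_i(d-\theta_ia_i)\geq d\,m^{2/3}.
\]
Since $h^0(L_m)=d^2/(2H^2)+O(m)$, the total is at most $q^{h^0(L_m)-m^{5/3}/2+O(m\log m)}$. Without the weights $q^{\ex(C)}$, the same calculation applies on any surface, with $\kappa=0$.
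\end{proof}

\section{Hilbert Schemes of Points}

We recall two classical counts over the ring $\F_Q[[t_1,t_2]]$. For its ideals $I$ of finite colength and its modules $T$ of finite length, with dimensions taken over $\F_Q$, we have
\begin{align}
\sum_I u^{\operatorname{codim} I}&=\prod_{i\geq1}(1-Q^{i-1}u^i)^{-1},\label{ideals}\\
\sum_T\frac{u^{\dim T}}{\#\Aut T}&=\prod_{i,j\geq1}(1-Q^{-j}u^i)^{-1}.\label{modules}
\end{align}
The first is due to Ellingsrud--Str\o mme and G\"ottsche \cite{ES,Got}. The second is the local form of the formula of Feit and Fine \cite{FF}, see \cite{BM}. By \eqref{ideals}, there are at most $p(j)Q^{j-1}$ ideals of colength $j\geq1$, where $p(j)$ is the number of partitions of $j$.

Taking the product of \eqref{ideals} over the points of $S$ gives $\sum_\ell\#S^{[\ell]}(\F_q)u^\ell=\prod_{i\geq1}Z_S(q^{i-1}u^i)$. By the Lang--Weil estimate, the only singularity of this function in $|u|<q^{-3/2}$ is a simple pole at $q^{-2}$. Hence
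\begin{equation}\label{hilblimit}
\#S^{[\ell]}(\F_q)\,q^{-2\ell}=\tau(S)+O(q^{-\ell/3}).
\end{equation}

\begin{defn}
For a closed subscheme $C\subset S$, let $\alpha_\ell(C):=q^{-\ell}\,\#C^{[\ell]}(\F_q)$. If $C$ is a geometrically integral curve of arithmetic genus $g$, let $h(C)$ be the number of rank one torsion free sheaves on $C$ with a given Euler characteristic, and let
\[
\rho(C):=\frac{h(C)}{(q-1)q^{g-1}}.
\]
\end{defn}

The number $h(C)$ does not depend on the Euler characteristic. Indeed, $C$ has smooth closed points of every large degree, hence a line bundle of degree one. A pure sheaf on $S$ with divisor $C$ is the same as a rank one torsion free sheaf on $C$. It is geometrically stable, with automorphism group $\F_q^\times$.

If such a sheaf $I$ has degree $-\ell$ with $\ell\geq 2g-1$, then $\dim\Hom(I,\OO_C)=\ell+1-g$ by Riemann--Roch and duality on the Gorenstein curve $C$. Every nonzero homomorphism is injective. Counting ideals according to their isomorphism class, we get
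\begin{equation}\label{abel}
\alpha_\ell(C)=(1-q^{g-1-\ell})\,\rho(C)\qquad\text{for }\ell\geq2g-1.
\end{equation}

\section{Points on a Random Curve}\label{sec:points}

Let $A$ be admissible. Let $\pi_e$ be the number of closed points of degree $e$ on $C$, and let $\sigma_e$ be the number of those at which $f$ vanishes to order at least two. On $\II$ we define
\[
X:=\sum_{e\geq1}(|\pi_e-\nu_e|+\sigma_e)\,q^{-3e/4},\qquad Y:=\sum_{e\geq1}(|\pi_e-\nu_e|+\sigma_e)\,q^{-e},
\]
and we set $X=Y=0$ outside $\II$. Clearly $Y\leq X$.

We have $\nu_e=q^e/e+O(q^{e/2})$ and $s_e=q^{2e}/e+O(q^{3e/2})$. The Weil bound $|\#C(\F_{q^e})-q^e-1|\leq2gq^{e/2}$ holds for geometrically integral projective curves of arithmetic genus $g$ \cite{AP}. Such a curve has at most $g$ singular points. So on $\II$,
\begin{equation}\label{weil}
|\pi_e-\nu_e|+\sigma_e=O(m^2q^{e/2}),\qquad \pi_eq^{-e}\leq\frac{c}{e}\min\left(q^e,\,1+m^2q^{-e/2}\right).
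\end{equation}
Put $e_0=\lceil 8\log_qm\rceil$. By \eqref{weil}, the terms with $e>e_0$ contribute $O(1)$ to $X$ and to $Y$.

\begin{lemma}\label{tailX}
We have $\|X\|_2=O(1)$ and $\PP(X>m^{3/4})\leq\exp(-c_1m)$. Furthermore, $\PP(X>T)\leq\exp(-T^{5/4})$ for $c_2\leq T\leq m^{3/4}$.
\end{lemma}

\begin{proof}
Let $j_0=\lfloor m/(12e_0)\rfloor$, and take $1\leq j\leq j_0$ and $e\leq e_0$. The first order neighbourhoods of $2j$ points of degree $e$ have total length at most $m/2$. By \eqref{separate}, the moments of $\pi_e$ and of $\sigma_e$ up to order $2j$ are those of binomial variables with means $s_eq^{-e}=\nu_e+O(q^{e/2})$ and $s_eq^{-3e}=O(1)$. By Bernstein's inequality, a binomial variable $B$ with mean $\mu$ satisfies $\|B-\mu\|_{2j}\leq c(\sqrt{j\mu}+j)$. Also $\pi_e,\sigma_e\leq s_e$. Therefore
\[
\|X\|_{2j}\leq c+c\sum_{e\geq1}q^{-3e/4}\left(\sqrt{j}\,q^{e/2}+\min(j,q^{2e})\right)=O(j^{5/8}).
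\]
The case $j=1$ is the first claim. Markov's inequality gives $\PP(X>T)\leq(cj^{5/8}/T)^{2j}$. For $T=m^{3/4}$ and $j=j_0\asymp m/\log m$, this is at most $(cm^{-1/8})^{2j_0}\leq\exp(-c_1m)$. For the last claim, take $j=\lceil T^{5/4}\rceil$, which is at most $j_0$.
\end{proof}

The bound $\exp(-c_1m)$ is too weak to absorb the largest values of $\exp(Y)$ that \eqref{weil} allows. The next lemma closes this gap.

\begin{lemma}\label{tailY}
We always have $Y=O(m^{4/3})$, and $\PP(Y>c_3m/\log m)\leq\exp(-m^{3/2})$.
\end{lemma}

\begin{proof}
On $\II$ we have $Y\leq2\sum_{e\leq e_0}\pi_eq^{-e}+O(\log m)$, so the first claim follows from \eqref{weil}.

Put $j=\lceil m^{8/5}\rceil$ and $t_e=2s_eq^{-e/2}+j$. For $e\leq e_0$ we have $je\leq2g$. Let $N_e$ be the number of ordered $j$-tuples of distinct points of degree $e$ on $C$. By Proposition \ref{clifford},
\[
\EE[\one_\II N_e]\leq (s_eq^{-e/2})^j\,q^{O(m)}.
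\]
If $\pi_e\geq t_e$, then $N_e\geq(2s_eq^{-e/2})^j$. So the probability that $\II$ holds and $\pi_e\geq t_e$ for some $e\leq e_0$ is at most $e_02^{-j}q^{O(m)}\leq\exp(-m^{3/2})$.

If $\II$ holds and $\pi_e<t_e$ for all $e\leq e_0$, then by \eqref{weil}
\[
\sum_{e\leq e_0}\pi_eq^{-e}\leq c\sum_{e\leq e_0}\frac1e\min\left(q^{e/2},1+m^2q^{-e/2}\right)+c\sum_{e\leq e_0}\min\left(jq^{-e},q^e\right).
\]
The first sum on the right is dominated by the terms with $q^e\asymp m^2$, and is $O(m/\log m)$. The second is $O(m^{4/5})$.
\end{proof}

\begin{prop}\label{expmoment}
For every $b>0$ we have $\EE[\exp(bY)]=O_b(1)$.
\end{prop}

\begin{proof}
The event $X\leq m^{3/4}$ contributes $O_b(1)$, by $Y\leq X$ and the last claim of Lemma \ref{tailX}. By Lemmas \ref{tailX} and \ref{tailY}, its complement contributes at most
\[
\exp\left(bc_3m/\log m-c_1m\right)+\exp\left(O_b(m^{4/3})-m^{3/2}\right),
\]
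which tends to zero.
\end{proof}

\section{Sheaves with Integral Support}\label{sec:integral}

We next control the subschemes concentrated at the singularities of $C$. With $\eta$ as in Proposition \ref{clifford}, put $J=\lceil16/\eta\rceil$ and $\theta=1/(4J)$.

\begin{defn}
A zero-cycle $z=\sum j_x[x]$ is \emph{fat} if each nonzero $j_x$ is greater than $J$. A finite subscheme is fat if its cycle is. The empty subscheme is fat. We set
\[
R:=\one_\II\sum_{Z}q^{-(1-\theta)\,\mathrm{length}(Z)},
\]
where the sum is over the fat subschemes $Z\subset C$ of length at most $2g$.
\end{defn}

\begin{lemma}\label{fat}
We have $\|R\|_4=O(1)$.
\end{lemma}

\begin{proof}
Let $R_z$ be the part of $R$ coming from subschemes with cycle $z$, and let $p(z)=\prod_xp(j_x)$. By \eqref{ideals}, at most $p(z)q^{\deg z}$ subschemes of $S$ have cycle $z$. Hence $R_z\leq p(z)q^{\theta\deg z}$, and $\EE[R_z]\leq p(z)q^{(\theta-\eta)\deg z}$ by Proposition \ref{clifford}. Together these give
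\[
\|R_z\|_4\leq p(z)\,q^{(\theta-\eta/4)\deg z}\leq p(z)\,q^{-3\deg z/J}.
\]
By Minkowski's inequality and the subexponential growth of $p(j)$,
\[
\|R\|_4\leq\prod_{x\in S}\Big(1+\sum_{j>J}p(j)q_x^{-3j/J}\Big)=\prod_{x\in S}\left(1+O(q_x^{-3})\right)<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{majorant}
On $\II$, for every $\ell\leq2g$ we have
\[
\alpha_\ell\leq \exp(cY)\,R,\qquad |\alpha_{2g}-\alpha_\ell|\leq q^{-\theta\ell}\exp(cX)\,R.
\]
\end{lemma}

\begin{proof}
For $x\in C$, put $u_x=u^{\deg x}$ and $Z_x=\sum_ja_{x,j}u_x^j$, where $a_{x,j}$ is the number of subschemes of $C$ with cycle $j[x]$. If $C$ is smooth at $x$, then $Z_x=(1-u_x)^{-1}$. Since $1-qu=\prod_e(1-u^e)^{\nu_e}$, we have
\begin{equation}\label{euler}
\sum_iP_iu^i:=(1-qu)\sum_\ell\#C^{[\ell]}(\F_q)\,u^\ell=\prod_e(1-u^e)^{\nu_e-\pi_e}\prod_{x\text{ singular}}(1-u_x)Z_x.
\end{equation}
By definition $\alpha_\ell=\sum_{i\leq\ell}P_iq^{-i}$. The number $|P_i|$ is at most the coefficient of $u^i$ in
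\[
\prod_e(1-u^e)^{-|\pi_e-\nu_e|}\cdot\prod_{x\text{ singular}}(1+u_x)\Big(1+\sum_{j=1}^Jp(j)q_x^{j-1}u_x^j\Big)\cdot\sum_{Z\subset C\text{ fat}}u^{\mathrm{length}(Z)}.
\]
For $i\leq2g$ we may drop the subschemes of length greater than $2g$. The last factor is then at most $R$ for $0\leq u\leq q^{\theta-1}$.

At $u=q^{-1}$, the product of the first two factors is at most $\exp(cY)$. This gives the first inequality. At $u=q^{\theta-1}$, we have $u^e\leq q^{-3e/4}$ and $q_x^{j-1}u_x^j\leq q_x^{-3/4}$ for $j\leq J$, so that product is at most $\exp(cX)$. Thus $\sum_{i\leq2g}|P_i|q^{-i}q^{\theta i}\leq\exp(cX)R$, which gives the second inequality.
\end{proof}

\begin{thm}\label{integral}
For every admissible $A$ we have $\EE[\one_\II\,\rho]=O(1)$. For $A=L_m$ there is $\epsilon>0$ such that
\[
\EE[\one_\II\,\rho]=\tau(S)+O(q^{-\epsilon m}).
\]
\end{thm}

\begin{proof}
By Proposition \ref{expmoment}, Lemmas \ref{fat} and \ref{majorant} and H\"older's inequality,
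\begin{equation}\label{L2}
\|\one_\II\,\alpha_\ell\|_2=O(1)\qquad\text{uniformly for }\ell\leq2g.
\end{equation}
With \eqref{abel}, this proves the first claim and shows that $\EE[\one_\II\,\rho]=\EE[\one_\II\,\alpha_{2g}]+O(q^{-g})$.

Now let $A=L_m$ and $\ell=\lfloor m/4\rfloor$. By Lemmas \ref{tailX} and \ref{fat}, the event that $X>m^{3/4}$ or $R>q^{\theta\ell/2}$ has probability $O(\exp(-cm))$. By \eqref{L2} and Cauchy--Schwarz, its contribution to $\EE[\one_\II|\alpha_{2g}-\alpha_\ell|]$ is exponentially small in $m$. On the rest of $\II$, Lemma \ref{majorant} gives
\[
|\alpha_{2g}-\alpha_\ell|\leq q^{-\theta\ell/2}\exp(cm^{3/4}).
\]
So we may replace $\alpha_{2g}$ by $\alpha_\ell$.

For every $f$ we have $\alpha_\ell\leq q^{-\ell}\#S^{[\ell]}(\F_q)=O(q^{m/4})$. By Proposition \ref{badcurves}, removing the factor $\one_\II$ changes the expectation by $O(q^{-m/4})$. Finally, \eqref{separate} gives $\EE[\alpha_\ell]=\#S^{[\ell]}(\F_q)q^{-2\ell}$, and we conclude by \eqref{hilblimit}.
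\end{proof}

\section{Mass of Sheaves on an Arbitrary Curve}\label{sec:mass}

In this section $C$ is any effective divisor with $\deg C\leq d$, and $0<t<1$ is a real number.

\subsection{Sheaves of dimension zero}

\begin{lemma}\label{torsion}
Summing over the zero-dimensional sheaves $T$ on $S$ which are set-theoretically supported on $C$, we have
\[
\sum_T\frac{t^{\chi(T)}}{\#\Aut T}\leq\exp\left(\frac{c\deg C}{1-t}\right).
\]
\end{lemma}

\begin{proof}
By \eqref{modules}, the logarithm of the left side is $\sum_{i,j,e\geq1}\#C(\F_{q^e})q^{-je}t^{ie}/e$. A projective curve satisfies $\#C(\F_{q^e})\leq(q^e+1)\deg C$ \cite[Section 12]{GL}. It remains to note that $\sum_jq^{-je}\leq2q^{-e}$ and $\sum_it^{ie}\leq 1/(e(1-t))$.
\end{proof}

\subsection{A Siegel inequality}

\begin{defn}
Let $W(C):=\sum_Ft^{\chi(F)}/\#\Aut F$, where the sum is over the pure sheaves $F$ with $\Div F=C$ for which $F(-m)$ is globally generated. We put $W(0)=1$.
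\end{defn}

\begin{prop}\label{siegel}
We have
\[
W(C)\leq q^{-\chi(\OO_C)+\ex(C)}\;t^{-c(\deg C)^2}\exp\left(\frac{c\deg C}{1-t}\right).
\]
\end{prop}

\begin{proof}
Let $C\neq0$ and let $F$ occur in $W(C)$. Since $F$ is pure, its scheme-theoretic support is an effective divisor $C_1$, and $C_{\mathrm{red}}\leq C_1\leq C$.

We claim that at least half of the sections of $F$ give an injection $\OO_{C_1}\to F$. Let $D$ be a component of $C_1$, with multiplicity $\lambda$, generic point $\xi$ and local equation $w$. A section $s$ is injective at $\xi$ if and only if $w^{\lambda-1}s\neq0$ in $w^{\lambda-1}F_\xi$, which is a nonzero vector space over the function field of $D$. Some section $s_0$ of $F(-m)$ has this property. So does $\varphi s_0$, for every $\varphi\in H^0(\OO(mH))$ which does not vanish on $D$. The image of $H^0(\OO(mH))$ in $H^0(\OO_D(mH))$ has dimension at least $m+1$. Hence the sections which fail at $\xi$ form a subspace of codimension at least $m+1$. There are at most $d$ components and $dq^{-m-1}\leq1/2$, so the claim follows. In particular, there are at least $q^{\chi(F)}/2$ injections.

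Fix $C_1$ and put $C'=C-C_1$. The cokernel $G$ of such an injection is an $\OO_{C_1}$-module with $\Div G=C'$, and $G(-m)$ is globally generated. The dualizing sheaf of $C_1$ is the line bundle $\omega=\OO_{C_1}(K+C_1)$. By Serre duality on $C_1$, the pairs $(F,\OO_{C_1}\hookrightarrow F)$ with cokernel isomorphic to $G$ have mass at most
\[
\frac{\#\Ext^1_{C_1}(G,\OO_{C_1})}{\#\Hom(G,\OO_{C_1})\,\#\Aut G}=\frac{q^{\chi(G\otimes\omega)}}{\#\Aut G}=\frac{q^{\chi(G)+(K+C_1)\cdot C'}}{\#\Aut G}.
\]
Since $\chi(F)=\chi(G)+\chi(\OO_{C_1})$, the sheaves with support $C_1$ contribute to $W(C)$ at most
\[
2\,(t/q)^{\chi(\OO_{C_1})}\,q^{(K+C_1)\cdot C'}\sum_G\frac{t^{\chi(G)}}{\#\Aut G}.
\]

Let $T$ be the maximal zero-dimensional subsheaf of $G$. The quotient $F'=G/T$ occurs in $W(C')$. On $S$ it has a resolution by two vector bundles of equal rank, so $\#\Ext^1_S(F',T)=\#\Hom(F',T)$. Hence the sheaves $G$ with given $T$ and $F'$ have mass at most $1/(\#\Aut T\,\#\Aut F')$. By Lemma \ref{torsion},
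\[
W(C)\leq\sum_{C_{\mathrm{red}}\leq C_1\leq C}2\,(t/q)^{\chi(\OO_{C_1})}\,q^{(K+C_1)\cdot(C-C_1)}\exp\left(\frac{c\deg C_1}{1-t}\right)W(C-C_1).
\]

Iterating, we get a sum over decompositions $C=C_1+\dots+C_r$ into nonzero effective divisors with decreasing supports. Write $C=\sum k_iD_i$. The nonzero multiplicities of $D_i$ in $C_1,C_2,\dots$ form a composition of $k_i$. So there are at most $2^{\deg C}$ decompositions, and $r\leq\deg C$. The exponent of $q$ in the corresponding term is
\[
-\sum_j\chi(\OO_{C_j})+\sum_{i<j}C_i\cdot C_j+\sum_j(j-1)K\cdot C_j=-\chi(\OO_C)+K\cdot\sum_j(j-1)C_j.
\]
The multiplicity of $D_i$ in $\sum_j(j-1)C_j$ lies between $0$ and $\binom{k_i}{2}$, so the last term is at most $\ex(C)$. Finally, $\sum_j\chi(\OO_{C_j})\geq-c(\deg C)^2$ by \eqref{numerical}, and the factor $4^{\deg C}$ is absorbed in the exponential.
\end{proof}

\begin{prop}\label{mass}
Let $b>0$. Consider the pure sheaves $F$ with $\Div F=C$ and $\chi(F)\leq bm\deg C$, all of whose pure one-dimensional quotients have nonnegative Euler characteristic. Their mass is at most
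\[
q^{-\chi(\OO_C)+\ex(C)+O_b(\sqrt m\,\deg C)}.
\]
\end{prop}

\begin{proof}
Such an $F$ is an $\OO_C$-module. If $H^1(F(a))\neq0$, then there is a nonzero map $F(a)\to\omega_C$. Let $G$ be its image, and let $C''$ be the scheme-theoretic support of $G$. Then $G$ is a subsheaf of finite colength in $\mathcal{H}om(\OO_{C''},\omega_C)=\omega_{C''}$. By \eqref{numerical},
\[
a\deg C''\leq\chi(G)\leq-\chi(\OO_{C''})\leq cm\deg C''.
\]
So $H^1(F(a))=0$ for $a>cm$. By Castelnuovo--Mumford regularity, there is an integer $a=O(m)$, independent of $F$, such that $F(a)$ occurs in $W(C)$. We have $\chi(F(a))\leq (bm+a)\deg C$, so the mass is at most $t^{-(bm+a)\deg C}\,W(C)$. Now apply Proposition \ref{siegel} with $t=1-m^{-1/2}$.
\end{proof}

\section{Counting Stable Sheaves}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

Twisting by $H$ changes $n$ by $d$ and preserves stability, so we assume $0\leq n<d$. Let $g$ be the arithmetic genus of the curves in $|L_m|$. By Riemann--Roch,
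\[
N:=g-1+h^0(L_m)=L_m^2+\chi(\OO_S).
\]
We divide the semistable sheaves $F$ according to the curve $C=\Div F$.

\subsubsection*{Geometrically integral curves}
Each curve has $q-1$ equations. So by Theorem \ref{integral}, the number of sheaves on these curves is
\[
\sum_Ch(C)=(q-1)q^{g-1}\sum_C\rho(C)=q^N\,\EE[\one_\II\,\rho]=q^N\left(\tau(S)+O(q^{-\epsilon m})\right).
\]
A geometrically stable sheaf has mass $1/(q-1)$. It therefore suffices to show that the semistable sheaves on the other curves have mass $O(q^{N-m/2})$. We need this for reduced curves on any surface, and for all curves under \eqref{star}.

\subsubsection*{Nearly integral curves}
Let $C=C'+D$ be as in Definition \ref{defnear}, with $\delta=\deg D$. Since $\deg C'>\delta$, the curve $C'$ is not a component of $D$. There is a canonical exact sequence of pure sheaves
\[
0\to F'\to F\to F''\to0,\qquad \Div F'=C',\quad \Div F''=D.
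\]
The pure quotients of $F''$ have nonnegative Euler characteristic, as $F$ is semistable and $n\geq0$. Multiplication by the equation of $C'$ gives an injection $F''\otimes\OO(-C')\to F$. So $\chi(F'')\leq C'\cdot D+\delta=O(m\delta)$. By Proposition \ref{mass} and $\ex(D)=O(\delta^2)$, the possible sheaves $F''$ have mass at most $q^{-\chi(\OO_D)+O(m^{2/3}\delta)}$.

Given $F''$, the number $\chi(F')$ is determined, and the possible sheaves $F'$ have mass $\rho(C')q^{-\chi(\OO_{C'})}$. The two supports have no common component. So $\Hom(F'',F')=0$ and $\Ext^2(F'',F')=\Hom(F',F''\otimes K)^*=0$, and $\dim\Ext^1(F'',F')=C'\cdot D$ by Riemann--Roch. Since $g-1=-\chi(\OO_{C'})-\chi(\OO_D)+C'\cdot D$, the semistable sheaves on $C$ have mass at most
\[
\rho(C')\,q^{g-1+O(m^{2/3}\delta)}.
\]
The bundle $L_m-D$ is admissible, so $\sum_{C'}\rho(C')=O(q^{h^0(L_m-D)})$ by Theorem \ref{integral}. Summing over $D$ with Proposition \ref{badcurves}(1) gives $O(q^{N-m/2})$.

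\subsubsection*{Degenerate curves}
By Proposition \ref{mass}, the semistable sheaves on $C$ have mass at most $q^{g-1+\ex(C)+O(m^{3/2})}$. We sum either over the reduced degenerate curves, for which $\ex(C)=0$, or over all degenerate curves under \eqref{star}. In both cases Proposition \ref{badcurves}(2) bounds the total by $q^{N-m^{5/3}/3+O(m^{3/2})}$. This proves Theorems \ref{thmA} and \ref{thmB}. \qed

\subsection{Failure without the numerical condition}

\begin{prop}\label{sharp}
Suppose that $H=\OO(D)$ is ample, where $D$ is a smooth curve with $K\cdot D\geq D^2$. Then
\[
\liminf_{m\to\infty}\ \#M(mH,1)\,q^{-m^2H^2-\chi(\OO_S)}>\tau(S).
\]
If $K\cdot D>D^2$, the left side is infinite.
\end{prop}

\begin{proof}
The curve $D$ is geometrically connected, being ample. Let its genus be $\gamma+1$, so that $\gamma=(D^2+K\cdot D)/2\geq H^2\geq1$. By Siegel's formula \cite{HN}, the vector bundles on $D$ of rank $r$ and given degree have mass
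\[
\frac{h(D)}{q-1}\,q^{(r^2-1)\gamma}\zeta_D(2)\cdots\zeta_D(r)\asymp q^{r^2\gamma}.
\]
An unstable bundle of rank $m$ has a maximal destabilizing subbundle. Let $(r_1,d_1)$ and $(r_2,d_2)$ be the ranks and degrees of this subbundle and of the quotient. For fixed total degree, they are determined by $r_1$ and $v=r_2d_1-r_1d_2\geq1$. By Riemann--Roch, the unstable bundles have mass at most
\[
c\sum_{\substack{r_1+r_2=m\\ r_1,r_2\geq1}}\ \sum_{v\geq1}q^{(r_1^2+r_2^2+r_1r_2)\gamma-v}=o(q^{m^2\gamma}).
\]
So at least $cq^{m^2\gamma}$ bundles of rank $m$ and Euler characteristic $1$ are semistable. They are geometrically stable, since rank and degree are coprime. As sheaves on $S$ they have divisor $mD$, so they are not counted in Theorem \ref{thmA}. Both claims follow.
\end{proof}

\section{Application: Class Numbers of Smooth Curves}\label{sec:class}

We prove Theorem \ref{thmC}. Take $A=mH$, and let $\mathcal{S}$ be the event that $C$ is a smooth curve. An ample divisor is geometrically connected, so $\mathcal{S}\subset\II$. We use Poonen's Bertini theorem with Taylor conditions \cite[Theorems 1.1 and 1.2]{Po} in the following form.

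\begin{thm}[\cite{Po}]\label{poonen}
As $m\to\infty$, we have $\PP(\mathcal{S})\to\zeta_S(3)^{-1}$. Conditionally on $\mathcal{S}$, the events $x\in C$, for $x$ in any fixed finite set of closed points, become independent with probabilities $(q_x+1)/(q_x^2+q_x+1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmC}]
On $\mathcal{S}$, equations \eqref{abel} and \eqref{euler} give
\[
\frac{h(C)}{q^{g}}=(1-q^{-1})\rho,\qquad \rho=\prod_{e\geq1}(1-q^{-e})^{\nu_e-\pi_e}.
\]
Let $\rho_r$ be the product over $e\leq r$. Then $|\log\rho|$ and $|\log\rho_r|$ are at most $2Y$, and $|\log\rho-\log\rho_r|\leq2q^{-r/4}X$. Therefore
\[
|\rho^k-\rho_r^k|\leq2|k|\,q^{-r/4}X\exp(2|k|Y).
\]
By Lemma \ref{tailX}, Proposition \ref{expmoment} and Cauchy--Schwarz, the conditional expectation of the right side is $O_k(q^{-r/4})$, uniformly in $m$.

For fixed $r$, the variable $\rho_r$ depends only on the finitely many events $x\in C$ with $\deg x\leq r$. By Theorem \ref{poonen},
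\[
\lim_{m\to\infty}\EE[\rho_r^k\mid\mathcal{S}]=\prod_{e\leq r}(1-q^{-e})^{k\nu_e}\left(\frac{q^{2e}+(q^e+1)(1-q^{-e})^{-k}}{q^{2e}+q^e+1}\right)^{s_e}.
\]
Letting $r\to\infty$ shows that the infinite product converges and equals $\lim_m\EE[\rho^k\mid\mathcal{S}]$.

For $k=1$, the fraction equals $(1-q^{-4e})(1-q^{-2e})^{-1}(1-q^{-3e})^{-1}$. We also have
\[
(1-q^2u)Z_S(u)=\prod_e\left[(1-(qu)^e)^{\nu_e}(1-u^e)^{-s_e}\right],
\]
and the logarithm of the $e$-th factor is $O(q^{-e/2})$ for $|u|\leq q^{-2}$. Setting $u=q^{-2}$ gives $\prod_e[(1-q^{-e})^{\nu_e}(1-q^{-2e})^{-s_e}]=\zeta_S^*(2)$, and the formula for the mean follows.
\end{proof}

\end{document}
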